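\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbf U}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\Ha}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pol}{\mathrm{pol}}

\title{Asymptotic windings of all the minors of a unitary Brownian motion and Brownian windings around polar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
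We determine the joint asymptotic law of the windings of all the minors of a unitary Brownian motion. Up to the pairing of complementary minors, the limits are independent Cauchy processes. For linear combinations of the windings we prove the rate of convergence $1/t$, which is optimal. The limit law follows from a dichotomy valid on every compact Riemannian manifold. The integral along Brownian motion of a closed one-form defined outside an arbitrary compact polar set, divided by $t$, either converges to a Cauchy law whose parameter is the mass of a current, or tends to infinity in absolute value.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(U_t)_{t\ge0}$ be a Brownian motion on the unitary group $\U(n)$, $n\ge 2$, for the metric $\langle A,B\rangle=-\frac12\tr(AB)$ on $\mathfrak u(n)$. Baudoin and Wang \cite{BW} proved that the winding $\theta_t$ of the determinant of one $k\times k$ block of $U_t$ satisfies $\theta_t/t\to\mathcal C_{k(n-k)}$ in distribution, where $\mathcal C_c$ is the Cauchy law of parameter $c$. Joint laws have since been found for the entries of one row, by Baudoin, Demni, Kuijper and Wang \cite{BDKW}, and for the determinants in one row of square blocks of equal size, by Kuijper \cite{Ku}. These proofs go through a radial diffusion of Jacobi type and its heat kernel. We develop a method which requires no symmetry, and which applies to minors of any sizes and positions.

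Consider pairs $a=(I,J)$ of subsets of $\{1,\dots,n\}$ with $|I|=|J|=k_a$ and $1\le k_a\le n-1$. Put $f_a(U)=\det (U_{ij})_{i\in I,j\in J}$, and call $\bar a=(I^c,J^c)$ the complementary pair.

\begin{theorem}\label{minors}
Let $\mathcal A$ be any set of pairs, no two of which are complementary. Assume that $U_0$ is deterministic and that $f_a(U_0)\ne0$ for $a\in\mathcal A$. Let $\theta^a_t$ be the variation of the argument of $f_a(U_s)$ over $0\le s\le t$, and let $c_a=k_a(n-k_a)$.
\begin{enumerate}
\item When $t\to+\infty$, in the sense of finite-dimensional distributions,
\[
\Big(U_t,\ \big(t^{-1}\theta^a_{st}\big)_{a\in\mathcal A,\,0\le s\le1}\Big)\to\Big(U_\infty,\ \big(c_a\,\Gamma^a_s\big)_{a\in\mathcal A,\,0\le s\le1}\Big),
\]
where $U_\infty$ is Haar distributed, the $\Gamma^a$ are standard symmetric Cauchy processes, and all of these are independent.
\item Let $\xi\in\R^{\mathcal A}\setminus\{0\}$ and $c=\sum_a|\xi_a|c_a$. There is $C=C(n,\xi,U_0)$ such that for $t\ge2$
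\[
\sup_{y\in\R}\Big|\Pb\Big(\frac1t\sum_{a}\xi_a\theta^a_t\le y\Big)-\Pb(\mathcal C_c\le y)\Big|\le\frac Ct .
\]
For a single minor, the left-hand side is also at least $C'/t$ for some $C'>0$ and all large $t$.
\end{enumerate}
\end{theorem}

Jacobi's identity gives $f_{\bar a}(U)=\pm\overline{f_a(U)}\det U$. So $\theta^a+\theta^{\bar a}$ is the winding of $\det U_t$, a one-dimensional Brownian motion, and the limit for $\bar a$ is the opposite of the limit for $a$. The theorem therefore describes all $\binom{2n}{n}-2$ proper minors at once. It also shows that their moduli are asymptotically independent of their windings.

The Cauchy limit is a general fact. Let $X$ be a Brownian motion on a compact connected Riemannian manifold $M$ of dimension $N\ge2$. Let $Z\subset M$ be a compact polar set and $\omega$ a smooth one-form on $M\setminus Z$. Polarity ensures that the line integral of $\omega$ along $X$ is defined for all times, and nothing else is assumed about $Z$. We say that $\omega$ has \emph{finite flux} if, for some $h\in C^\infty(M\setminus Z)$, the form $\omega-dh$ is integrable on $M$ and its distributional exterior derivative on $M$ is a finite measure $T$ with values in two-forms. We then put
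\[
c(\omega)=\tfrac12\,|T|(Z),
\]
where the total variation $|T|$ is computed with the volume of $M$ normalized to one.

\begin{theorem}\label{general}
Let $X$ start from $x\in M\setminus Z$ and let $\theta_t=\int_{X[0,t]}\omega$. When $t\to+\infty$:
\begin{enumerate}
\item if $\omega$ has finite flux, then $\theta_t/t\to\mathcal C_{c(\omega)}$ in distribution;
\item if $\omega$ is closed and does not have finite flux, then $|\theta_t|/t\to+\infty$ in probability.
\end{enumerate}
\end{theorem}

In particular $c(\omega)$ does not depend on $h$. For closed forms, finite flux is thus necessary and sufficient for $\theta_t/t$ to have a limit law, even along a subsequence. The second case does occur, for instance when $\omega=d\arg f$ and $f:\mathbb S^2\to\C$ is smooth with a countable zero set containing infinitely many simple zeros. We shall see that the first case holds for every real analytic $f$ whose zero set has codimension at least two, and that the parameter is then $\pi/\vol(M)$ times the volume of the zero set, counted with degree.

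Analogues of Spitzer's theorem \cite{Sp} are known on compact Riemann surfaces \cite{Fr91,Wa}. In higher dimension, the closest results to Theorem \ref{general} are those of Franchi and Le Jan \cite{FLJ} and of Franchi \cite{Fr96}, who obtained Cauchy limits for windings around a smooth submanifold of codimension two. The zero set of a minor is singular when $2\le k_a\le n-2$, and the zero sets of different minors meet in general. We know of no earlier result for general singular sets, nor of a converse statement. For other exactly solvable geometries, see \cite{BDW,BR}.

Our proof compares $\omega$ with the gradient of the potential of the measure $\mathbf 1_Z|T|$. The two forms turn out to be orthogonal and of equal length, up to an error which does not affect the limit, so their integrals nearly form a conformal martingale. Several ingredients come from elsewhere. The exponential martingale is of the kind used by Yor \cite{Yor} and in \cite{BW}. The error estimate rests on Burkholder's weak type inequality \cite{Bu}, applied to potentials in the spirit of Brosamler \cite{Br}. The role of the polar part of a measure is familiar from renormalized solutions of elliptic equations \cite{DMOP}. The converse adapts the Jacobian estimates of Ginzburg--Landau theory \cite{JS}.

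Section 2 contains the estimates on line integrals of singular forms. Section 3 proves Theorem \ref{general} and its multidimensional version. Section 4 treats analytic functions and stochastic areas on K\"ahler manifolds, and ends with the proof of Theorem \ref{minors}.

\bigskip
\textbf{Notations:}
\begin{itemize}
\item $m$ is the Riemannian volume normalized by $m(M)=1$, and $\|\cdot\|_p$ is the norm of $L^p(m)$. The Hausdorff measure of dimension $N-2$ is $\Ha^{N-2}$.
\item $X$ has generator $\frac12\Delta$, semigroup $P_t$, and kernel $p_t$ with respect to $m$. Its law is $\Pb_x$ when $X_0=x$. In Sections 2 and 3, $\Pb$ and $\E$ refer to the initial law $m$.
\item Forms carry the Euclidean norm, for which $e^i\wedge e^j$, $i<j$, is orthonormal. An integrable form $\alpha$ is identified with the measure $\alpha\,m$. For a measure $T$ we write $\|T\|=|T|(M)$.
\item $\delta$ is the codifferential and $\Box=d\delta+\delta d$. The Green operator of $\Box$ is $\G$, and $\mathbf H$ is the projection on harmonic forms.
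\item $\int_{X[s,t]}\omega$ is the Stratonovich line integral, and $d\arg f=\operatorname{Im}(df/f)$.
\item $\mathcal C_c$ has characteristic function $e^{-c|u|}$, so that $\mathcal C_0=0$.
\end{itemize}

\section{Line integrals of singular forms}

\subsection{Polar sets and potentials}\label{prelim}

A Borel set is polar if, from every starting point, $X$ almost surely avoids it at all positive times. Equivalently, it has zero $H^1$-capacity \cite[Chapter 4]{FOT}. Polar sets are $m$-negligible, and compact sets of finite $\Ha^{N-2}$-measure are polar \cite[Section 4.7]{EG}.

A finite measure $T$, scalar or form-valued, is uniquely the sum of a measure $T^{\pol}$ carried by a polar set and a measure which charges no polar set. If a finite scalar measure $\nu$ charges no polar set, there are closed sets $F_j$ such that
\begin{equation}\label{nest}
\mathbf 1_{F_j}\nu\in H^{-1}(M),\qquad \|\nu-\mathbf 1_{F_j}\nu\|\to0;
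\end{equation}
see \cite[Theorem 2.2.4]{FOT}.

We use the following standard facts of elliptic theory. The operator $\G$ commutes with $d$ and $\delta$, and every form with distribution coefficients satisfies
\begin{equation}\label{hodge}
\alpha=\mathbf H\alpha+d\,\delta\G\alpha+\delta\G\, d\alpha .
\end{equation}
The kernel of $\G$ is smooth off the diagonal, and on functions it is bounded below. If $\Box R$ is a finite measure, then $R\in W^{1,p}$ for $1<p<N/(N-1)$, because finite measures belong to $W^{-1,p}$ for these $p$.

\subsection{It\^o integrals and their clocks}

For a Borel tensor field $\alpha$, put $A_t(\alpha)=\int_0^t|\alpha|^2(X_s)\,ds$. Under $\Pb$ this depends only on the $m$-equivalence class of $\alpha$. If $\alpha$ is a one-form and $A_t(\alpha)<\infty$ almost surely for all $t$, its It\^o integral $\I_t(\alpha)$ along $X$ is a continuous local martingale, and
\[
\langle\I(\alpha),\I(\beta)\rangle_t=\int_0^t\langle\alpha,\beta\rangle(X_s)\,ds .
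\]
If $\alpha$ is smooth outside a compact polar set, then $\int_{X[0,t]}\alpha=\I_t(\alpha)-\frac12\int_0^t\delta\alpha(X_s)\,ds$.

We measure the size of $\alpha$ by
\[
[\alpha]=\sup_{a>0}\ a\limsup_{t\to+\infty}\Pb\big(A_t(\alpha)>a^2t^2\big).
\]
This quantity is homogeneous and nondecreasing in $|\alpha|$. Minkowski's inequality gives $[\alpha+\beta]\le2[\alpha]+2[\beta]$, and Markov's inequality gives $[\alpha]=0$ for $\alpha\in L^2$. If $[\alpha]<\infty$, then $A_t(\alpha)<\infty$ almost surely for all $t$. In that case, stopping $\I(\alpha)$ when its bracket reaches $b^2t^2$ shows that
\begin{equation}\label{cheb}
\limsup_{t\to+\infty}\Pb\big(|\I_t(\alpha)|>at\big)\le\frac{[\alpha]}{b}+\frac{b^2}{a^2},\qquad a,b>0 .
\end{equation}

\subsection{A weak type estimate}

\begin{lemma}\label{weak}
Let $v$ be a function such that $\Delta v$ is a finite measure. Then $[v]=0$ and $[dv]\le4\|(\Delta v)^{\pol}\|$.
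\end{lemma}

\begin{proof}
Put $b_t=2\|v\|_1+\frac t2\|\Delta v\|$. We first show that for $a>0$
\begin{equation}\label{burk}
\Pb\big(A_t(dv)>a^2\big)\le\frac{2b_t}a,\qquad
\Pb\Big(\operatorname*{ess\,sup}_{s\le t}|v(X_s)|>2a\Big)\le\frac{2b_t}a .
\end{equation}
Suppose that $v$ is smooth. The martingale $Y_t=\I_t(dv)=v(X_t)-v(X_0)-\frac12\int_0^t\Delta v(X_s)\,ds$ satisfies $\E|Y_t|\le b_t$, by stationarity. Let $S$ be the first time $|Y|$ reaches $a$. Doob's inequality gives $\Pb(S\le t)\le b_t/a$. Moreover
\[
\E A_{t\wedge S}(dv)=\E Y_{t\wedge S}^2\le a\,\E|Y_{t\wedge S}|\le ab_t .
\]
This proves the first inequality. The second follows from
\[
\sup_{s\le t}|v(X_s)|\le\sup_{s\le t}|Y_s|+|v(X_0)|+\frac12\int_0^t|\Delta v|(X_s)\,ds .
\]
For general $v$, apply these bounds to $P_\ep v$. This does not increase $b_t$, and $P_\ep v\to v$ in $W^{1,1}$. Along a subsequence, $P_\ep v$ and $dP_\ep v$ converge $m$-almost everywhere. Hence, almost surely, they converge at $X_s$ for almost every $s$, and \eqref{burk} follows from Fatou's lemma.

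Fix $1<p<N/(N-1)$, so that $v\in L^p$ and $p<2$. We have
\[
A_t(v)\le\operatorname*{ess\,sup}_{s\le t}|v(X_s)|^{2-p}\int_0^t|v(X_s)|^p\,ds .
\]
By \eqref{burk} and Markov's inequality, $A_t(v)/t^{3-p}$ is tight for $t\ge1$. Thus $[v]=0$.

The first bound in \eqref{burk} gives $[dv]\le\|\Delta v\|$. To improve it, use \eqref{nest} to write $\Delta v=\nu_j+\rho_j$, where $\nu_j$ is a finite measure in $H^{-1}$ and $\|\rho_j\|\to\|(\Delta v)^{\pol}\|$. Let $v_j=-\G\nu_j$. Then $dv_j\in L^2$ and $\Delta(v-v_j)=\rho_j-\rho_j(M)$. Therefore $[dv]\le2[d(v-v_j)]\le4\|\rho_j\|$, and we let $j\to\infty$.
\end{proof}

\begin{lemma}\label{weakforms}
There is a constant $C$, depending only on $M$, such that $[\nabla R]\le C\|(\Box R)^{\pol}\|$ for every two-form $R$ for which $\Box R$ is a finite measure.
\end{lemma}

\begin{proof}
Using local orthonormal frames and a partition of unity $\sum\phi_j^2=1$, choose smooth two-forms $e_1,\dots,e_r$ such that every two-form can be written $R=\sum_lR_le_l$ with $R_l=\langle R,e_l\rangle$. By the Weitzenb\"ock formula,
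\[
\Delta R_l=-\langle\Box R,e_l\rangle+g_l,\qquad |g_l|\le C(|R|+|\nabla R|).
\]
Since $R\in W^{1,1}$, the function $g_l$ is integrable and does not contribute to $(\Delta R_l)^{\pol}$. As $|\nabla R|\le C\sum_l(|R_l|+|dR_l|)$, the claim follows from Lemma \ref{weak}.
\end{proof}

\section{Limit theorems}

\subsection{Main limit theorem}

The central result concerns co-closed forms, which need not be smooth anywhere.

\begin{theorem}\label{core}
Let $\omega$ be an integrable one-form such that $\delta\omega=0$ and $T=d\omega$ is a finite measure. Then $\I_t(\omega)$ is well defined under $\Pb$, and $\I_t(\omega)/t\to\mathcal C_c$ in distribution, with $c=\frac12\|T^{\pol}\|$.
\end{theorem}

We begin with the model case to which the proof will reduce it.

\begin{lemma}\label{conformal}
Let $\mu$ be a finite positive measure carried by a compact polar set $K$. Let $v$ be $\G\mu$ plus a constant chosen so that $v\ge0$. Let $\beta$ be a Borel one-form with $|\beta|=|dv|$ and $\langle\beta,dv\rangle=0$ on $M\setminus K$. Then, under $\Pb$, $\I_t(\beta)/t\to\mathcal C_{\mu(M)/2}$ in distribution.
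\end{lemma}

\begin{proof}
Put $c=\mu(M)/2$. We have $\Delta v=2c-\mu$, so $v$ is smooth and $\frac12\Delta v=c$ on $M\setminus K$. Since $X$ avoids $K$,
\[
Y_t:=-v(X_t)+ct\pm i\,\I_t(\beta)=-v(X_0)-\I_t(dv)\pm i\,\I_t(\beta).
\]
The assumptions on $\beta$ give $\langle Y,Y\rangle=0$. For $s\ge0$ the process $e^{sY_t}$ is thus a local martingale. Its modulus is at most $e^{sct}$, so it is a martingale, and
\[
\E\big(e^{-sv(X_t)\pm is\I_t(\beta)}\big)=e^{-sct}\,\E\big(e^{-sv(X_0)}\big).
\]
Take $s=|u|/t$, and use $\E|1-e^{-sv(X_t)}|\le s\|v\|_1$ and the same bound at time $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Let $\Omega=\G T$ and $\eta=\mathbf H\omega$. By \eqref{hodge},
\[
\omega=\eta+\delta\Omega,\qquad d\Omega=0,\qquad\Box\Omega=T .
\]
Lemma \ref{weakforms} gives $[\omega]<\infty$, so $\I_t(\omega)$ is well defined. Fix $\ep>0$. Below, $C$ depends only on $M$.

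Write $T^{\pol}=\sigma|T^{\pol}|$ with $|\sigma|=1$. By Lusin's theorem there is a compact polar set $K$, on which $\sigma$ is continuous, such that $|T^{\pol}|(M\setminus K)\le\ep$. Let $\mu=\mathbf 1_K|T^{\pol}|$. Extend $\sigma|_K$ continuously, approximate it uniformly by a smooth form, normalize near $K$ and cut off. This produces a smooth two-form $\tau$ such that
\[
|\tau|\le1\ \text{ on }M,\qquad|\tau|=1\ \text{ near }K,\qquad\|T^{\pol}-\tau\mu\|\le2\ep .
\]
Let $v$ be the potential of Lemma \ref{conformal} and put $R=\Omega-v\tau$. Since $v\in W^{1,1}$, the measure $\Box(v\tau)$ is the sum of $\tau\mu$ and an integrable form. Hence $(\Box R)^{\pol}=T^{\pol}-\tau\mu$, and Lemma \ref{weakforms} gives $[\nabla R]\le C\ep$.

Let $\gamma=-\iota_{\nabla v}\tau$. The equations $\omega=\eta+\delta\Omega$ and $d\Omega=0$ become
\[
\omega-\gamma=\eta+v\,\delta\tau+\delta R,\qquad dv\wedge\tau=-v\,d\tau-dR .
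\]
The forms $\eta$, $\delta\tau$ and $d\tau$ are bounded, and $[v]=0$ by Lemma \ref{weak}. Therefore
\begin{equation}\label{small}
[\omega-\gamma]\le C\ep,\qquad[dv\wedge\tau]\le C\ep .
\end{equation}

Since $\tau$ is alternating, $\langle\gamma,dv\rangle=0$. The identity $|\iota_{\nabla v}\tau|^2+|dv\wedge\tau|^2=|dv|^2|\tau|^2$ gives
\[
0\le|dv|^2-|\gamma|^2=(1-|\tau|^2)|dv|^2+|dv\wedge\tau|^2 .
\]
The first term on the right is bounded, because it vanishes near $K$. Set $\beta=|dv|\gamma/|\gamma|$ where $\gamma\ne0$. Where $\gamma=0$, let $\beta$ be any Borel choice of a covector orthogonal to $dv$ and of the same length. Then $\beta$ satisfies the assumptions of Lemma \ref{conformal}, and
\[
|\beta-\gamma|=|dv|-|\gamma|\le(|dv|^2-|\gamma|^2)^{1/2}\le(1-|\tau|^2)^{1/2}|dv|+|dv\wedge\tau| .
\]
With \eqref{small} this yields $[\omega-\beta]\le C\ep$. Apply \eqref{cheb} to $\omega-\beta$ with $a=\ep^{1/4}$ and $b=\ep^{1/2}$, and Lemma \ref{conformal} to $\beta$. We obtain
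\[
\limsup_{t\to+\infty}\Big|\E\big(e^{iu\I_t(\omega)/t}\big)-e^{-|u|\mu(M)/2}\Big|\le|u|\ep^{1/4}+C\ep^{1/2}.
\]
Since $|\mu(M)-2c|\le\ep$, the result follows by letting $\ep\to0$.
\end{proof}

\begin{remark}
In the proof of Lemma \ref{conformal} one may replace $\pm is\I_t(\beta)$ by $-\frac{s^2}2A_t(dv)$. This shows that $A_t(dv)/t^2$ converges in law to the time at which a linear Brownian motion hits $c$. It accounts for the hitting time observed in the proof of \cite[Theorem 4.1]{BW}: the martingale $\I_t(dv)$ equals $-ct$ up to a tight term, and it stays above $-ct-v(X_0)$ on $[0,t]$.
\end{remark}

\subsection{Joint laws}

From now on $Z$ is a compact polar set. The next statement contains the first part of Theorem \ref{general}, since $c(u\omega)=|u|c(\omega)$.

\begin{theorem}\label{joint}
Let $\omega_1,\dots,\omega_l$ be smooth one-forms on $M\setminus Z$ with finite flux. Let $0=s_0<\dots<s_l=1$, $g\in L^1(m)$ and $x\in M\setminus Z$. When $t\to+\infty$,
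\[
\E_x\Big(g(X_t)\exp\Big(\frac it\sum_{j=1}^l\int_{X[s_{j-1}t,\,s_jt]}\omega_j\Big)\Big)\to\exp\Big(-\sum_{j=1}^l(s_j-s_{j-1})c(\omega_j)\Big)\int g\,dm .
\]
\end{theorem}

\begin{proof}
Let $\omega$ have finite flux, with $\omega'=\omega-dh$ and $T=d\omega'$ as in the definition. Since $T$ is smooth outside $Z$, we have $T^{\pol}=\mathbf 1_ZT$. By \eqref{hodge}, $\omega'=\omega_0+dh'$, where $\omega_0=\mathbf H\omega'+\delta\G T$ and $h'=\delta\G\omega'$ are smooth on $M\setminus Z$. The form $\omega_0$ is integrable and co-closed, and $d\omega_0=T$. Moreover
\[
\int_{X[0,t]}\omega=\I_t(\omega_0)+(h+h')(X_t)-(h+h')(X_0).
\]
Under $\Pb$ the law of $(h+h')(X_t)$ does not depend on $t$. Theorem \ref{core} therefore gives
\begin{equation}\label{stat}
\frac1t\int_{X[0,t]}\omega\to\mathcal C_{c(\omega)}\quad\text{in distribution under }\Pb .
\end{equation}

Fix $s>0$ and put $Q_tg(x)=\E_x\big(g(X_{st})\exp(\frac it\int_{X[0,st]}\omega)\big)$. We claim that if $g_t\to g$ in $L^1(m)$, then for every $x\notin Z$
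\begin{equation}\label{Q}
Q_tg_t(x)\to e^{-sc(\omega)}\int g\,dm .
\end{equation}
Since $|Q_tg|\le\|g\|_1\sup p_1$ for $st\ge1$, we may assume that $g_t=g$ and $|g|\le1$. Fix $r\ge1$. Under $\Pb_x$, the integrals of $\omega$ over the time intervals $[0,r]$ and $[st-r,st]$ are tight as $t\to+\infty$. For the second one, this holds because $X_{st-r}$ has a uniformly bounded density. Hence, by the Markov property,
\[
Q_tg(x)=\E_x\Big(P_rg(X_{st-r})\exp\Big(\frac it\int_{X[r,st-r]}\omega\Big)\Big)+o(1).
\]
Replace $P_rg$ by $\int g\,dm$ and the law of $X_r$ by $m$. The error is at most $2\sup|p_r-1|$, which tends to $0$ as $r\to\infty$. So \eqref{Q} follows from \eqref{stat}.

The convergence in \eqref{Q} is bounded, so it also holds in $L^1(m)$. The theorem follows by applying \eqref{Q} to the $l$ time intervals in turn, starting from the last.
\end{proof}

\begin{corollary}\label{indep}
Let $\omega^1,\dots,\omega^q$ have finite flux, with associated measures $T^1,\dots,T^q$. Assume that the measures $\mathbf 1_Z|T^j|$ are mutually singular. Then the processes $(t^{-1}\int_{X[0,st]}\omega^j)_{0\le s\le1}$ converge under $\Pb_x$, $x\notin Z$, in finite-dimensional distributions and jointly with $X_t$, to independent Cauchy processes of parameters $c(\omega^j)$. The limit of $X_t$ has law $m$ and is independent of them.
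\end{corollary}

\begin{proof}
Mutual singularity gives $c(\sum_j\xi_j\omega^j)=\sum_j|\xi_j|c(\omega^j)$. Apply Theorem \ref{joint} to such linear combinations.
\end{proof}

\subsection{The case of infinite flux}

In this subsection $\omega$ is smooth and closed on $M\setminus Z$, and $\theta_t=\int_{X[0,t]}\omega$. For $s\in\R$ put $\nabla_s\psi=d\psi+is\psi\omega$ and
\begin{gather*}
\lambda(s)=\inf\Big\{\frac12\int|\nabla_s\psi|^2dm:\ \psi\in C_c^\infty(M\setminus Z,\C),\ \|\psi\|_2=1\Big\},\\
S^s_tg(x)=\E_x\big(e^{is\theta_t}g(X_t)\big).
\end{gather*}
Complex conjugation shows that $\lambda$ is even. Let $D\Subset M\setminus Z$ be open with smooth boundary. By the Feynman--Kac--It\^o formula, killing $X$ at its exit from $D$ turns $S^s_t$ into the semigroup generated by $-\frac12\nabla_s^*\nabla_s$ with Dirichlet condition. The $L^2$ norm of this semigroup is at most $e^{-t\lambda(s)}$. As $Z$ is polar, letting $D$ increase to $M\setminus Z$ gives the same bound for $S^s_t$. Writing $S^s_t=S^s_1S^s_{t-2}S^s_1$ and using $|S_1^sg|\le P_1|g|$, we get
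\begin{equation}\label{decay}
|S^s_tg(x)|\le Ce^{-(t-2)\lambda(s)}\|g\|_1,\qquad t\ge2,\quad x\notin Z,
\end{equation}
where $C$ depends only on $M$.

\begin{proposition}\label{jacobian}
If $\ell=\liminf_{s\downarrow0}\lambda(s)/s$ is finite, then $\omega$ has finite flux and $c(\omega)\le2\ell$.
\end{proposition}

\begin{proof}
We may assume $Z\neq\emptyset$. Choose $s_j\downarrow0$ with $\lambda(s_j)/s_j\to\ell$. Choose smooth open sets $D_j\Subset M\setminus Z$, exhausting $M\setminus Z$, so large that the lowest Dirichlet eigenvalue $\lambda_j$ of $\frac12\nabla_{s_j}^*\nabla_{s_j}$ on $D_j$ is at most $\lambda(s_j)+s_j^2$. Let $\psi_j$ be a corresponding eigenfunction with $\|\psi_j\|_2=1$, extended by zero. It is continuous on $M$. Where $\psi_j\ne0$,
\begin{equation}\label{polarform}
|\nabla_{s_j}\psi_j|^2=\big|d|\psi_j|\big|^2+|\psi_j|^2\,|d\arg\psi_j+s_j\omega|^2 .
\end{equation}
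Thus $\|d|\psi_j|\|_2^2\le2\lambda_j\to0$, and $|\psi_j|\to1$ in $L^2(m)$ by the Poincar\'e inequality. By interior elliptic estimates, a subsequence of $\psi_j$ converges in $C^\infty_{\rm loc}(M\setminus Z)$. The limit has modulus one, and it is locally constant because $\|\nabla_{s_j}\psi_j\|_2\to0$.

Take a smooth function $\chi$ on $[0,\infty)$ which vanishes near $0$, equals $1$ on $[\frac34,\infty)$, and satisfies $0\le\chi'(r)\le4r$. The one-form
\[
\alpha_j=\chi(|\psi_j|)\,\big(\omega+s_j^{-1}d\arg\psi_j\big)
\]
is smooth on all of $M$. Since $\omega$ is closed,
\[
d\alpha_j=s_j^{-1}\chi'(|\psi_j|)\,d|\psi_j|\wedge(d\arg\psi_j+s_j\omega).
\]
By \eqref{polarform}, $|d\alpha_j|\le2s_j^{-1}|\nabla_{s_j}\psi_j|^2$, and so $\|d\alpha_j\|\le4\lambda_j/s_j$. Along a further subsequence, $d\alpha_j$ converges weakly to a measure $T$ with $\|T\|\le4\ell$.

On each compact subset of $M\setminus Z$ we have $|\psi_j|>\frac34$, and hence $d\alpha_j=0$, for large $j$. The kernel of $\G$ being smooth off the diagonal, $\beta_j=\delta\G d\alpha_j$ converges to $\beta=\delta\G T$ in $C^\infty_{\rm loc}(M\setminus Z)$, as well as in distributions on $M$. The form $\beta$ is integrable, and $d\beta=T$ because $d\beta_j=d\alpha_j$.

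Let $\gamma$ be a piecewise smooth loop in $M\setminus Z$. For large $j$, the function $\psi_j$ stays within $\frac14$ of a constant of modulus one along $\gamma$, so $\int_\gamma\alpha_j=\int_\gamma\omega$. By \eqref{hodge},
\[
\int_\gamma\mathbf H\alpha_j=\int_\gamma(\alpha_j-\beta_j)\to\int_\gamma(\omega-\beta).
\]
The functions $\gamma\mapsto\int_\gamma\eta$, with $\eta$ harmonic on $M$, form a finite-dimensional space, which is therefore closed under pointwise limits. So there is a harmonic $\eta$ such that $\omega-\beta-\eta$ has zero integral along every loop in $M\setminus Z$. Thus $\omega-dh=\beta+\eta$ for some $h\in C^\infty(M\setminus Z)$. This form is integrable and has differential $T$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The first part is contained in Theorem \ref{joint}. If $\omega$ is closed and does not have finite flux, Proposition \ref{jacobian} shows that $t\lambda(u/t)\to+\infty$ for every $u\ne0$. Then \eqref{decay} gives $\E_x(e^{iu\theta_t/t})\to0$. Integrating against a Gaussian density in $u$, we find $\E_x(e^{-\theta_t^2/(at)^2})\to0$ for every $a>0$. Hence $\Pb_x(|\theta_t|\le at)\to0$.
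\end{proof}

\section{Asymptotic windings}

\subsection{Real analytic functions}

Let $M$ be real analytic, and let $f:M\to\C$ be real analytic with zero set $Z$ of dimension at most $N-2$. This restriction is necessary, since Brownian motion hits every piece of hypersurface. We use three classical facts; see \cite{BM,DM} for the first two.
\begin{enumerate}
\item[(a)] $Z$ is a finite disjoint union of connected analytic submanifolds, called strata, and the frontier of each is a union of strata of smaller dimension. Moreover $\Ha^{N-2}(Z)<\infty$, so $Z$ is polar.
\item[(b)] The fibers of a compact semianalytic set under a coordinate projection have a uniformly bounded number of connected components.
\item[(c)] If $g\not\equiv0$ is real analytic on a compact connected manifold, then $\vol\{|g|\le\rho\}\le C\rho^\kappa$ for some $C,\kappa>0$ and all $\rho>0$. This follows from the Weierstrass preparation theorem.
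\end{enumerate}
At a point $z$ of a stratum of dimension $N-2$, let $\deg_f(z)$ be the absolute value of the winding number of $f$ along a small circle around $z$ in a transversal disc. It is constant on the stratum. The next lemma is a real form of the Poincar\'e--Lelong formula.

\begin{lemma}\label{lelong}
The form $\omega=d\arg f$ is integrable, and $d\omega$ is a finite measure with
\[
|d\omega|=\frac{2\pi}{\vol(M)}\,\deg_f\cdot\Ha^{N-2}|_Z .
\]
\end{lemma}

\begin{proof}
We work in a closed cube of analytic coordinates. Almost every segment parallel to a given axis misses $Z$. On such a segment the total variation of $\arg f$ is
\[
\int_0^\pi\#\{\operatorname{Im}(e^{-i\phi}f)=0\}\,d\phi .
\]
The set being counted is finite for all $\phi$ but at most one, and then its cardinality is uniformly bounded by (b). Hence $\omega$ is integrable.

By the theorems of Sard and Fubini, almost every plane parallel to the $(x_1,x_2)$-plane has the following properties: it misses the strata of dimension less than $N-2$, it meets the others transversally at finitely many points $z$, and $\omega$ is integrable on it. Around each $z$ there are then circles of radii $r\to0$ with $r\oint|\omega|\to0$. Stokes' formula outside these circles gives, on the plane,
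\[
\partial_1\omega_2-\partial_2\omega_1=2\pi\sum_z\pm\deg_f(z)\,\delta_z,
\]
with the signs of the winding numbers. Integrate over the remaining coordinates with the area formula, and do the same for every pair of coordinates. We find that $d\omega$ is $2\pi$ times the current of integration on the strata of dimension $N-2$, suitably co-oriented, with multiplicity $\deg_f$. The factor $1/\vol(M)$ comes from the normalization of $m$.
\end{proof}

Theorem \ref{general} now gives the following.

\begin{corollary}\label{analytic}
If $f(X_0)\ne0$, the winding $\theta_t$ of $f(X_t)$ satisfies $\theta_t/t\to\mathcal C_c$ in distribution, with
\[
c=\frac{\pi}{\vol(M)}\int_Z\deg_f\,d\Ha^{N-2}.
\]
\end{corollary}

In particular, this covers every polynomial in the entries of $U_t$ and $\overline{U_t}$ whose winding is defined for all times.

\subsection{Asymptotics of stochastic areas}

Let $(M,\varpi)$ be a compact K\"ahler manifold of complex dimension $q$. Let $L$ be a Hermitian holomorphic line bundle with Chern connection $\nabla$, and $\mathfrak s\not\equiv0$ a holomorphic section. The form $\alpha=\operatorname{Im}(\nabla\mathfrak s/\mathfrak s)$ is a primitive of a multiple of the curvature outside $\{\mathfrak s=0\}$. Its line integral is a generalized stochastic area in the sense of \cite{BDW}.

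\begin{corollary}
If $\mathfrak s(X_0)\ne0$, then $\frac1t\int_{X[0,t]}\alpha\to\mathcal C_c$ in distribution, with
\[
c=\pi q\,\frac{\int_Mc_1(L)\wedge\varpi^{q-1}}{\int_M\varpi^q}.
\]
Sections whose divisors pairwise have no common component give independent limits.
\end{corollary}

\begin{proof}
Locally $\alpha$ is $d\arg f$ plus a smooth form, where $f$ is a holomorphic equation of the divisor. The proof of Lemma \ref{lelong} is local. So $\alpha$ has finite flux, and $c(\alpha)$ is $\pi/\vol(M)$ times the volume of the divisor, counted with multiplicity. By Wirtinger's formula this volume is $\int_Mc_1(L)\wedge\varpi^{q-1}/(q-1)!$, while $\vol(M)=\int_M\varpi^q/q!$. Independence follows from Corollary \ref{indep}.
\end{proof}

For the Pl\"ucker bundle on the Grassmannian of $k$-planes in $\C^n$, normalized as in \cite{BW}, one has $[\varpi]=\pi c_1(L)$. The parameter $k(n-k)$ found there is thus the complex dimension of the Grassmannian.

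\subsection{The minors of a unitary Brownian motion}

We now take $M=\U(n)$, so that $N=n^2$, and $X=U$ started at $x=U_0$. For $a=(I,J)$ let $Z_a=\{f_a=0\}$ and $\omega_a=d\arg f_a$. Let $\C^J\subset\C^n$ be the span of the basis vectors indexed by $J$, and define
\[
\Sigma_a=\{(U,\mathfrak l):\ U\in\U(n),\ \mathfrak l\text{ a complex line in }\C^J,\ U\mathfrak l\subset\C^{I^c}\}.
\]
The map $(U,\mathfrak l)\mapsto(\mathfrak l,U\mathfrak l)$ makes $\Sigma_a$ a bundle over $\C P^{k_a-1}\times\C P^{n-k_a-1}$ with fiber $\U(1)\times\U(n-1)$. So $\Sigma_a$ is a compact connected analytic manifold of dimension $N-2$. Its projection $\mathrm{pr}:\Sigma_a\to\U(n)$ has image $Z_a$, and Lemma \ref{lelong} applies to $f_a$.

\begin{lemma}\label{distinct}
If $b\notin\{a,\bar a\}$, then $f_b\circ\mathrm{pr}$ does not vanish identically on $\Sigma_a$, and $\Ha^{N-2}(Z_a\cap Z_b)=0$.
\end{lemma}

\begin{proof}
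Let $b=(I',J')$ and suppose that $f_b=0$ on $Z_a$. The matrix of a permutation $w$ lies outside $Z_a$ if and only if $w(J)=I$. Hence $w(J')=I'$ implies $w(J)=I$. Fix $w$ with $w(J')=I'$, and compose it with the permutations which preserve $J'$. We see that all of these preserve $J$. Thus $J$ is $J'$ or its complement, and $I=w(J)$ is accordingly $I'$ or its complement. This contradicts the assumption on $b$.

The zero set of $f_b\circ\mathrm{pr}$ is therefore negligible in $\Sigma_a$, and $Z_a\cap Z_b$ is its image by a Lipschitz map.
\end{proof}

\begin{lemma}\label{casimir}
On $\U(n)\setminus Z_a$, with the metric extended bilinearly to complex forms,
\[
\Delta\log f_a=-2c_a,\qquad\langle d\log f_a,d\log f_a\rangle=-2k_a .
\]
Moreover $c(\omega_a)=c_a$.
\end{lemma}

\begin{proof}
Write $k=k_a$. Let $\Pi$ be the $n\times n$ matrix whose rows indexed by $J$ form $U_{I,J}^{-1}U_{I,\{1,\dots,n\}}$ and whose other rows vanish. Then $\Pi^2=\Pi$ and $\tr\Pi=k$. For $E\in\mathfrak u(n)$, the first two derivatives of $\log f_a(Ue^{rE})$ at $r=0$ are
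\begin{equation}\label{deriv}
\tr(\Pi E)\qquad\text{and}\qquad\tr(\Pi E^2)-\tr(\Pi E\Pi E).
\end{equation}
An orthonormal basis $(E_l)$ of $\mathfrak u(n)$ satisfies, for every matrix $B$,
\[
\sum_lE_lBE_l=-2\tr(B)I_n,\qquad\sum_l\tr(BE_l)^2=-2\tr(B^2).
\]
Summing over $l$ gives $\Delta\log f_a=-2nk+2k^2$ and the second formula.

By It\^o's formula, for $s>0$ the process $|f_a(U_t)|^s\exp(is\theta^a_t+(c_as+ks^2)t)$ is a local martingale. It is bounded on bounded time intervals, so
\begin{equation}\label{exact}
\E_x\big(|f_a(U_t)|^se^{is\theta^a_t}\big)=|f_a(x)|^se^{-(c_as+ks^2)t}.
\end{equation}
For integer $s$ this formula appears in \cite{BW}. Take $s=u/t$. As $\log|f_a(U_t)|$ is tight, we recover the limit $\theta^a_t/t\to\mathcal C_{c_a}$ of \cite{BW}. Comparison with Theorem \ref{general} gives $c(\omega_a)=c_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minors}, first part]
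The set $Z=\bigcup_{a\in\mathcal A}Z_a$ is compact and polar. By Lemmas \ref{lelong} and \ref{distinct}, the forms $\omega_a$ have finite flux and the measures $|d\omega_a|$, $a\in\mathcal A$, are mutually singular. The result follows from Corollary \ref{indep} and Lemma \ref{casimir}.
\end{proof}

\subsection{On the rate of convergence}

The rate requires a quantitative version of Lemma \ref{distinct}.

\begin{lemma}\label{cross}
If $b\notin\{a,\bar a\}$, then $|d\log f_a|\,|d\log f_b|\in L^1(m)$.
\end{lemma}

\begin{proof}
Let $\sigma_a(U)\in[0,1]$ be the smallest singular value of $U_{I,J}$. We have $|f_a|\le\sigma_a$, and $|d\log f_a|\le C/\sigma_a$ by \eqref{deriv}. We also have $\operatorname{dist}(U,Z_a)\le C\sigma_a(U)$. Indeed, there are unit vectors $y\in\C^J$ and $y'\in\C^{I^c}$ with $|Uy-y'|\le2\sigma_a(U)$. Some unitary $U'$ within distance $C\sigma_a(U)$ of $U$ sends $y$ to $y'$, and then $U'\in Z_a$.

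Let $g=f_b\circ\mathrm{pr}$ on $\Sigma_a$, and let $0<r\le\rho\le1$. If $\sigma_a(U)\le r$ and $\sigma_b(U)\le\rho$, then $U$ is within distance $Cr$ of $\mathrm{pr}(z)$ for some $z\in\Sigma_a$, and $|g(z)|\le C_1\rho$. Let $F$ be a maximal $r$-separated subset of $\{|g|\le C_1\rho\}$, for a fixed metric on $\Sigma_a$. The balls of radius $r/2$ centered on $F$ are disjoint and lie in $\{|g|\le C_2\rho\}$. By (c) and Lemma \ref{distinct}, $\#F\le C\rho^\kappa r^{2-N}$. The balls of radius $Cr$ centered on $\mathrm{pr}(F)$ cover $\{\sigma_a\le r,\ \sigma_b\le\rho\}$, so this set has measure at most $Cr^2\rho^\kappa$. A dyadic decomposition gives
\[
\int_{\{\sigma_a\le\sigma_b\}}\frac{dm}{\sigma_a\sigma_b}\le C\sum_{i\ge j\ge0}2^{i+j}\,2^{-2i-\kappa j}<\infty .
\]
The region $\{\sigma_b\le\sigma_a\}$ is handled by exchanging $a$ and $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minors}, second part]
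Put
\[
\omega=\sum_a\xi_a\omega_a,\qquad\theta_t=\sum_a\xi_a\theta^a_t,\qquad v=-\sum_a|\xi_a|\log|f_a| .
\]
Then $c(\omega)=c>0$, $v\ge0$, and $v\in L^1$ by (c). The form $-dv+i\omega$ is the sum of the forms $|\xi_a|\,d\log f_a$, conjugated when $\xi_a<0$. By Lemmas \ref{casimir} and \ref{cross}, the function
\[
W=\tfrac12\langle-dv+i\omega,-dv+i\omega\rangle
\]
is integrable. It is bounded near $x$, and $p_r(x,\cdot)$ is bounded outside any neighborhood of $x$, uniformly in $r$. Hence $\sup_{r>0}P_r|W|(x)<\infty$.

Let $s>0$ and $Y_t=\exp(s(-v(U_t)+i\theta_t+ct))$. By It\^o's formula and Lemma \ref{casimir}, $Y_t-s^2\int_0^tY_rW(U_r)\,dr$ is a local martingale. On $[0,t]$ it is dominated by the integrable variable $e^{sct}(1+s^2\int_0^t|W|(U_r)\,dr)$. Taking expectations,
\[
S^s_t(e^{-sv})(x)=e^{-sct-sv(x)}+s^2\int_0^te^{-sc(t-r)}S^s_r(We^{-sv})(x)\,dr .
\]
By Proposition \ref{jacobian} there is $s_0>0$ such that $\lambda(s)\ge cs/4$ for $0<s\le s_0$. For such $s$, the bound \eqref{decay} for $r\ge2$, and the bound on $P_r|W|(x)$ for $r\le2$, give
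\[
|S^s_r(We^{-sv})(x)|\le Ce^{-csr/4}\quad(r>0).
\]
Similarly $|S^s_t(1-e^{-sv})(x)|\le Cs\,e^{-cst/4}$ for $t\ge2$. Let $\phi_t(u)=\E_x(e^{iu\theta_t/t})$. Taking $s=|u|/t$, and conjugating if $u<0$, we obtain
\begin{equation}\label{cf}
\big|\phi_t(u)-e^{-c|u|}\big|\le\frac Ct\,(|u|+u^2)\,e^{-c|u|/4},\qquad|u|\le s_0t,\quad t\ge2 .
\end{equation}
Let $D_t$ be the supremum in the statement of the theorem. Since $\mathcal C_c$ has a bounded density, Esseen's smoothing inequality \cite[Chapter V]{Pe} gives
\[
D_t\le C\int_{-s_0t}^{s_0t}\frac{|\phi_t(u)-e^{-c|u|}|}{|u|}\,du+\frac{C}{s_0t}\le\frac{C}t .
\]

For the lower bound take $\mathcal A=\{a\}$ and, by scaling, $\xi_a=1$. For $u>0$, formula \eqref{exact} gives
\[
t\big(\phi_t(u)-e^{-cu}\big)=\E_x\Big(e^{iu\theta_t/t}\,t\big(1-e^{-uv(U_t)/t}\big)\Big)+te^{-cu}\big(e^{-(uv(x)+k_au^2)/t}-1\big).
\]
Since $t(1-e^{-uv/t})\to uv$ in $L^1(m)$, it follows from \eqref{Q} that this converges to
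\[
\Lambda(u)=e^{-cu}\Big(u\int v\,dm-uv(x)-k_au^2\Big),
\]
which is not identically zero. Choose $\zeta\in C_c^\infty(0,\infty)$ with $\int\zeta\Lambda\,du\ne0$, and let $g(y)=\int\zeta(u)e^{iuy}\,du$. By \eqref{cf} and dominated convergence,
\[
t\big(\E_xg(\theta_t/t)-\E g(\mathcal C_c)\big)\to\int\zeta\Lambda\,du\ne0 .
\]
An integration by parts bounds the modulus of the left-hand side by $tD_t\int|g'(y)|\,dy$. Hence $\liminf_{t\to+\infty}tD_t>0$.
\end{proof}

\end{document}
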